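\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rema}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{No Fixed Number of Messages Is Optimal\\ in Zero-Error Interactive Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns the number of bits $C_m$ that must be exchanged in the worst case, using at most $m$ messages, for a decoder with side information to recover an encoder's input without error. Orlitsky asked whether some fixed $m$ always attains the unrestricted optimum $C_\infty$ up to lower-order terms. The answer is shown to be no. For every $\epsilon>0$ there are $\delta>0$ and sources of arbitrarily large complexity for which $C_m\geq(2-\epsilon)C_\infty$ whenever $m\leq\delta C_\infty$. The same sources have $C_3\geq(3-\epsilon)C_\infty$. They are built from a state machine whose paths index the decoder's candidates, as in zero-error feedback coding for finite-state additive noise channels.

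In the other direction, counting the paths of an optimal protocol shows that two messages are always within a factor $11/3+o(1)$ of $C_\infty$, and six messages within $5/2+o(1)$. The previous factors were $4$ and $3$. When message lengths are fixed in advance, the worst-case factor is determined exactly: it is $3$ for two or three messages, and $2$ for every larger fixed number.
\end{abstract}

\section{Introduction}

The {\em worst-case interactive complexity} of a pair $(X,Y)$ is the least number of bits that an encoder who knows $X$ and a decoder who knows $Y$ must exchange, counting both directions, for the decoder to recover $X$ with no possibility of error. It is denoted by $C_m$ if at most $m$ messages are allowed, and by $C_\infty$ if their number is unrestricted. For one message the problem is one of graph colouring \cite{wits}. Orlitsky \cite{orl1} showed that $C_1$ can be exponentially larger than $C_\infty$, whereas $C_2\leq 4C_\infty+3$ for every pair. He then found pairs with $C_2\geq(2-\epsilon)C_3$ \cite{orl2}, and asked whether any fixed number of messages is {\em asymptotically optimal} \cite{orl2,orlavg}. That is, is there an $m$ such that
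\begin{align}
C_m\leq C_\infty+o(C_\infty)\quad\text{for all pairs?}\label{question}
\end{align}

The known results point in both directions. Three messages are asymptotically optimal for balanced pairs \cite{orlbal}, and four are asymptotically optimal for the average number of bits under a uniform distribution \cite{orlavg}. For general pairs in the worst case, Naor, Orlitsky and Shor \cite{nos} proved that $C_4\leq(3+o(1))C_\infty$. Zhang and Xia \cite{zx} constructed pairs with $C_3\geq(2-\epsilon)C_4$, and a simpler example showing that three messages are not optimal was given by Ahlswede, Cai and Zhang \cite{acz}. To our knowledge, \eqref{question} has remained open for every $m\geq4$, and the factors $4$ and $3$ have not been improved.

Round hierarchies are well known for the computation of functions \cite{ps,nw,mnsw}, but they do not decide \eqref{question}. Here the decoder has to learn the whole of $X$, and two messages are already within a constant factor of the optimum. A lower bound must therefore control the leading constant, and must do so for protocols whose message lengths depend on the inputs.

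A related construction is the zero-error feedback code of Saberi, Farokhi and Nair \cite{sfn} for $q$-ary channels whose additive noise is generated by a finite-state machine. Data are first sent uncoded. The inputs that remain possible at the decoder then correspond one-to-one to the label sequences of paths in the machine. Feedback shows the encoder which sequence occurred, and the encoder describes it. Counting paths gives the capacity $\log q-h_{ch}$ whenever it is positive, where $h_{ch}$ is the topological entropy of the machine. Reducing a list by means of feedback is an older principle, see e.g.\ \cite{ahl73}. The second stage of this code is an interactive communication problem in which feedback is free. Our pairs have a similar correspondence between candidates and paths, but here the feedback has to be paid for.

\subsection{Our contribution}
In the first part of the paper, we construct pairs whose candidates are indexed by the paths of length $k$ of a machine with entropy $a$ bits per step. The encoder can follow its own path if it receives one bit of feedback at every step, so $C_\infty\leq k(a+1)$. We show that if feedback arrives in few messages, it must itself carry nearly the full entropy $ka$ (Lemma \ref{lem:load}). We then show that this cost adds to the cost of describing the path (Theorem \ref{thm:lower}). Consequently,
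\begin{align*}
C_m\geq(2-\epsilon)C_\infty\quad\text{for all } m\leq\delta(\epsilon)\,C_\infty,
\end{align*}
which answers \eqref{question} in the negative (Corollary \ref{cor:main}). The range of $m$ has the best possible order, since an optimal protocol has at most $C_\infty$ messages.

In the second part, we count the paths of an arbitrary optimal protocol according to how much feedback they use. This gives (Theorem \ref{thm:upper})
\begin{align*}
C_2\leq\big(\tfrac{11}{3}+o(1)\big)C_\infty,\qquad C_6\leq\big(\tfrac52+o(1)\big)C_\infty.
\end{align*}
The resulting bounds on the largest asymptotic ratio $\rho_m$ of $C_m$ to $C_\infty$ are as follows.
\begin{center}
\begin{tabular}{c|c|c}
$m$ & from \cite{orl1,orl2,nos,zx} & this paper\\ \hline
$2,3$ & $[2,4]$ & $[3,11/3]$\\
$4,5$ & $[1,3]$ & $[2,3]$\\
$\geq6$ & $[1,3]$ & $[2,5/2]$
\end{tabular}
\end{center}
We do not determine $\rho_m$ exactly. If message lengths are fixed in advance, however, the new lower bounds are the exact values (Corollary \ref{cor:fixed}).

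Several standard tools are used. The construction is a form of pointer chasing \cite{ps,nw}, and the induction is a form of round elimination \cite{mnsw}. Hashing arguments for this problem go back to \cite{orl1,orl2,nos}, and two-level hashing to \cite{fks}. Replacing a random function by a short list of fixed ones follows \cite{ahl78,newman}.

\subsection{Paper organization}
Section \ref{sec:model} defines protocols and records their basic structure. Section \ref{sec:lower} presents the construction and the lower bounds. Upper bounds for all pairs are given in Section \ref{sec:upper}, and Section \ref{sec:conc} concludes. The longer proofs are in the appendices.

\subsection{Notation}
Logarithms are in base $2$ unless a base is shown. The length of a string $s$ and the size of a set $\cA$ are written $|s|$ and $|\cA|$. We write $z_{1:i}$ for $z_1\cdots z_i$ and $0^i$ for a string of $i$ zeros. The {\em density} of a subset of a finite set is its probability under the uniform distribution. As in \cite{nair,sfn}, $\llbracket X,Y\rrbracket$ is the set of possible values of a pair, always assumed finite, and $\llbracket X|y\rrbracket$ is the set of values of $X$ that are possible when $Y=y$.

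\section{Protocols and Their Complexities}\label{sec:model}
No probability distribution is needed in this problem. The encoder holds $x$ and the decoder holds $y$, where $(x,y)\in\llbracket X,Y\rrbracket$. We call $\llbracket X|y\rrbracket$ the decoder's {\em list}.

\begin{defi}[Protocol]\label{def:prot}
In a protocol, the two parties alternately send nonempty binary strings, called messages, starting with a designated party. Each message is a function of the sender's input and the earlier messages. Each party can tell, from its own input and the bits exchanged so far, where a message ends and whether the protocol is over. At the end, the decoder outputs $x$. The {\em cost} is the largest total number of bits sent on any input pair.
\end{defi}

\begin{defi}[Complexities]
$C_m$ is the least cost of a protocol with at most $m$ messages, and $C_\infty:=\min_mC_m$. Moreover,
\begin{align*}
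\rho_m:=\lim_{c\to\infty}\ \sup_{(X,Y):\,C_\infty\geq c}\ \frac{C_m}{C_\infty}.
\end{align*}
\end{defi}
Thus \eqref{question} asks whether $\rho_m=1$ for some $m$.

Fix a protocol. The encoder is a deterministic machine reading the decoder's bits. Let $f_x(w)$ be the message it sends when the bits received so far are exactly $w$, or the empty string if there is no such message. The {\em table} of $x$ at depth $b$ is
\begin{align*}
x^{[b]}:=\big(f_x(w)\big)_{|w|\leq b}.
\end{align*}
If the encoder never sends more than $A$ bits, this table can be written with $(A+1)2^{b+1}$ bits.

\begin{lem}[Path count]\label{lem:paths}
Consider a protocol of cost $T$ and a list $\cL=\llbracket X|y\rrbracket$. Let $\cK_b$ be the set of $x\in\cL$ for which the decoder sends exactly $b$ bits, and let $\cL_b:=\bigcup_{i\geq b}\cK_i$.
\begin{enumerate}
\item $|\cL_b|\leq2^{T-b}$. If the encoder never sends more than $A$ bits, then also $|\cL|\leq2^A$.
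\item If $x\in\cK_b$ and $x'\in\cL\setminus\{x\}$, then $x^{[i]}\neq (x')^{[i]}$ for every $i\geq b$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $y$, the decoder reads the encoder's bits, stops by itself and outputs $x$. The concatenated encoder messages therefore form a prefix-free code for $\cL$. On $\cL_b$ the codewords have length at most $T-b$, and 1) follows. The runs on $(x,y)$ and $(x',y)$ first differ in a message of the encoder. If $w$ is the string received before that message, then $|w|\leq b$ and $f_x(w)\neq f_{x'}(w)$. This gives 2).
\end{proof}

\section{Tree Pairs and Lower Bounds}\label{sec:lower}
In this section, we first define the pairs. We then bound the feedback alone, and finally the total communication. Throughout, $a\geq4$ is an integer, $q:=2^a$, and $\cZ$ is an alphabet of size $q$.

\subsection{Tree pairs}
\begin{defi}[Trees, rules and paths]\label{def:tree}
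A {\em tree} $x$ of depth $k$ assigns a label $x(w)\in\cZ$ to each binary string $w$ with $1\leq|w|\leq k$. The set of these trees is $\cX_k$, and $\cX_0$ has one element. A {\em rule} $\theta$ maps each word over $\cZ$ of length less than $k$ to a direction in $\{0,1\}$. The {\em path} of $x$ under $\theta$ is the word $z_{1:k}$ given by
\begin{align}
w_i=\theta(z_{1:i-1}),\qquad z_i=x(w_{1:i}).\label{run}
\end{align}
A nonempty set $\cL\subseteq\cX_k$ is {\em separable} if its members have distinct paths under some rule.
\end{defi}
A rule is a state machine with states $z_{1:i}$. As in \cite{sfn}, the edges leaving a state carry distinct labels. There are $q^k$ paths of length $k$, so the entropy is $a$ bits per step.

\begin{defi}[Tree pair]
In the tree pair with parameters $(k,a)$, the decoder holds a separable set $\cL\subseteq\cX_k$ and the encoder holds a member $x\in\cL$.
\end{defi}

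\begin{prop}\label{prop:tree}
The tree pair has $ka\leq C_\infty\leq C_{2k}\leq k(a+1)$.
\end{prop}
\begin{proof}
The decoder picks a rule that separates $\cL$. For $i=1,\dots,k$, it sends $w_i$ and the encoder returns $z_i$, as in \eqref{run}. The path identifies $x$. For the lower bound, fix a rule, take one tree for each of its $q^k$ paths, and apply Lemma \ref{lem:paths}.
\end{proof}

\subsection{Feedback in few rounds}
The lower bounds are proved for a more generous model, which is convenient for induction.

\begin{defi}[Scheme and load]\label{def:scheme}
Let $\cA\subseteq\cX_k$ be nonempty. In an {\em $n$-round scheme} for $(k,\cA)$, the decoder holds a separable $\cL\subseteq\cA$ and the encoder holds $x\in\cL$. They produce a {\em transcript} $(s_1,t_1,\dots,s_n,t_n)$ of possibly empty binary strings, whose boundaries are marked at no cost. Each $s_i$ is a function of $\cL$ and the earlier strings, and each $t_i$ is a function of $x$ and the earlier strings. The transcript and $\cL$ must determine $x$. The cost is the largest total length of a transcript.

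A transcript, or an initial part of one, {\em occurs with} $x$ if it is produced by $(x,\cL)$ for some $\cL$. The {\em load} is the largest number of transcripts that occur with a single $x\in\cA$.
\end{defi}
An $m$-message protocol for the tree pair becomes an $m$-round scheme for $(k,\cX_k)$ on inserting empty strings. If a first string $s$ never occurs with $x$, we define the reply of $x$ to $s$ to be empty.

\begin{rema}\label{rem:couple}
If $(x,\cL)$ produces $\tau$ and $\tau$ occurs with $x'\in\cL$, then $x'=x$. Indeed, by induction along $\tau$, the encoders holding $x$ and $x'$ receive the same feedback from the decoder holding $\cL$ and send the same replies.
\end{rema}

For $n>0$ and $c\geq0$, let
\begin{align*}
\Gamma(n,c):=n\big[\log(1+c/n)+6\big],
\end{align*}
and let $\Gamma(0,c):=0$. This function is nondecreasing in both arguments. By concavity of the logarithm,
\begin{align}
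\Gamma(1,r)+\Gamma(n-1,c-r)\leq\Gamma(n,c)\label{super}
\end{align}
for $n\geq1$ and $0\leq r\leq c$.

\begin{lem}[Load bound]\label{lem:load}
Let $\cA\subseteq\cX_k$ have density at least $1/2$. If $(k,\cA)$ has an $n$-round scheme of cost at most $c$ and load at most $\Psi$, then
\begin{align}
k\leq\log_q\Psi+\Gamma(n,c).\label{loadb}
\end{align}
\end{lem}
\begin{proof}
See Appendix \ref{app:load}.
\end{proof}

\begin{cor}\label{cor:fb}
In any $m$-message protocol of cost $c$ for the tree pair, the decoder sends at least $a\,[k-\Gamma(m,c)]$ bits on some input.
\end{cor}
\begin{proof}
Given $x$, the concatenated decoder messages form a prefix-free set and determine the transcript. If they have at most $B$ bits, the load is at most $2^B$.
\end{proof}

\begin{ex}
The dependence on $c$ cannot be removed. Let $n$ divide $k$. In each of $n$ stages, the encoder can send all labels in the $k/n$ levels below the current node, after which the decoder names the next node. The decoder then sends at most $k$ bits in total, but the cost is of order $na2^{k/n}$.
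\end{ex}

\subsection{Total communication}
Corollary \ref{cor:fb} and Lemma \ref{lem:paths} show that each party must sometimes send about $ka$ bits. These two bounds cannot simply be added, since they may be attained on different inputs. To combine them, we enlarge each list with random trees.

\begin{lem}[Padding]\label{lem:pad}
Let $k'\geq1$, $M:=q^{k'}$ and $2^\ell\geq k'a+3$. Suppose that, under some rule, the members of $\cL\subseteq\cX_{k'+2\ell}$ are distinguished by the first $k'$ letters of their paths. Let $R_1,\dots,R_M$ be independent and uniform in $\cX_{k'+2\ell}$. With probability at least $5/8$, the $R_i$ are distinct and $\cL\cup\{R_1,\dots,R_M\}$ is separable.
\end{lem}
\begin{proof}
See Appendix \ref{app:pad}.
\end{proof}

\begin{thm}[Lower bounds]\label{thm:lower}
Let $\ell:=\lceil\log(ka+3)\rceil$. For every $m\geq1$, the tree pair satisfies
\begin{align}
C_m\geq a\big[2k-5\ell-2\Gamma(m,2ka)\big].\label{lowm}
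\end{align}
Moreover,
\begin{align}
C_2\geq C_3\geq a\big[3k-11\ell-17\big].\label{low3}
\end{align}
\end{thm}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

\begin{cor}[No fixed number of messages is optimal]\label{cor:main}
For every $\epsilon\in(0,1)$ there are $\delta>0$ and pairs with arbitrarily large $C_\infty$ such that $C_3\geq(3-\epsilon)C_\infty$ and
\begin{align*}
C_m\geq(2-\epsilon)C_\infty\quad\text{for all }m\leq\delta C_\infty.
\end{align*}
In particular, $\rho_2\geq\rho_3\geq3$, and $\rho_m\geq2$ for every $m$.
\end{cor}
\begin{proof}
Fix $a\geq4$ with $3/(a+1)\leq\epsilon/2$. If $m\leq\delta C_\infty$, then $m\leq2\delta ka$ by Proposition \ref{prop:tree}, and so
\begin{align*}
\Gamma(m,2ka)\leq2\delta ka\big[\log(1+1/\delta)+6\big].
\end{align*}
Choose $\delta$ so that the right-hand side is at most $\epsilon k/8$. For all large $k$, Theorem \ref{thm:lower} gives $C_m\geq(2-\epsilon/2)ka$ and $C_3\geq(3-\epsilon/2)ka$. Divide by $k(a+1)\geq C_\infty$.
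\end{proof}

\section{Upper Bounds for All Pairs}\label{sec:upper}
In this section, we turn an arbitrary protocol into one with few messages.

\subsection{Protocols with a fixed schedule}
The following bounds are due, up to lower-order terms, to \cite{orl1} and \cite{nos}. A proof is included for completeness.

\begin{lem}[\cite{orl1,nos}]\label{lem:hash}
Suppose the encoder holds an $N$-bit string, and the decoder holds a set of at most $2^A$ such strings that contains it. The decoder can learn the string with two messages and $3A+\log N+O(1)$ bits, or with four messages and $2A+\log N+O(\log(A+2))$ bits. In both protocols the decoder speaks first, and the message lengths depend only on $A$ and $N$.
\end{lem}
\begin{proof}
See Appendix \ref{app:hash}.
\end{proof}

A protocol has a {\em fixed schedule} if the number and lengths of its messages do not depend on the inputs.

\begin{cor}[Exact ratios for fixed schedules]\label{cor:fixed}
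If $C_m$ and $C_\infty$ are defined using only protocols with a fixed schedule, then $\rho_2=\rho_3=3$ and $\rho_m=2$ for all $m\geq4$.
\end{cor}
\begin{proof}
Suppose an optimal schedule gives $A$ bits to the encoder and $B$ bits to the decoder. By Lemma \ref{lem:paths}, each list has at most $2^A$ members, and they have distinct tables $x^{[B]}$. Apply Lemma \ref{lem:hash} with $N=(A+1)2^{B+1}$. Up to $O(\log(A+2))$, two messages need at most $3A+B$ bits and four need at most $2A+B$. The lower bounds follow as in Corollary \ref{cor:main}, because the protocol of Proposition \ref{prop:tree} has a fixed schedule.
\end{proof}

\subsection{General protocols}
Without a fixed schedule, both $A$ and $B$ may be close to $C_\infty$, and the argument above gives only the known factors $4$ and $3$. However, Lemma \ref{lem:paths} says that few paths use much feedback. We therefore hash only the shallow part of each table, count the ambiguity that remains, and resolve it in a second stage.

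\begin{thm}[Upper bounds]\label{thm:upper}
Every pair with $C_\infty\geq2$ satisfies
\begin{align}
C_6&\leq\tfrac52\,C_\infty+O(\log C_\infty),\label{up6}\\
C_2&\leq\tfrac{11}{3}\,C_\infty+O(\log C_\infty),\label{up2}
\end{align}
where the implied constants are absolute.
\end{thm}
\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

\begin{rema}\mbox{}
\begin{itemize}
\item For large $a$ and $k$, the tree pair needs about $3ka$ bits with two or three messages, about $2ka$ bits with any number from four up to $o(k/\log a)$, and about $ka$ bits with $2k$ messages.
\item Each count has one term $ka$ for describing the path, which is the entropy term of \cite{sfn}. With few messages a second term is spent on feedback. With at most three messages, a third arises because a single hash must separate all pairs of candidates.
\end{itemize}
\end{rema}

\section{Conclusion}\label{sec:conc}
We showed that no fixed number of messages is asymptotically optimal for zero-error interactive communication. For some pairs, coming within any fixed factor smaller than two of the optimum requires a number of messages proportional to the optimal number of bits. We also lowered the general upper bounds for two and for six messages, and found the exact ratios for protocols with a fixed schedule.

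The exact values of $\rho_m$ for general protocols remain open. In particular, we do not know whether $\rho_4<3$, or whether $\rho_m$ tends to $2$.

\appendices
\section{Proof of Lemma \ref{lem:load} (load bound)}\label{app:load}
Let $\mu$ be the uniform distribution on $\cX_k$. For a word $u\in\cZ^j$ with $0\leq j\leq k$, the {\em slot} of depth $j$ indexed by $u$ is
\begin{align*}
[u]:=\{x\in\cX_k:\ x(0^i)=u_i,\ 1\leq i\leq j\}.
\end{align*}
The slots of depth $j$ partition $\cX_k$ into sets of density $q^{-j}$. Two slots are disjoint unless one index is a prefix of the other. The {\em subtree} of $x$ below a node $w$ is the tree $v\mapsto x(wv)$ in $\cX_{k-|w|}$.

\begin{lem}\label{lem:proj}
Let $|u|=j$ and $j+h\leq k$, and let $\cB\subseteq[u]$ have density at least $2^{-2^h}$ within $[u]$. Then there are $w\in\{0,1\}^h$, a set $\cA'\subseteq\cX_{k-j-h}$ of density at least $1/2$, and a map $\iota:\cA'\to\cB$ such that the subtree of $\iota(x')$ below $0^jw$ is $x'$.
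\end{lem}
\begin{proof}
Consider the $2^h$ subtrees below the nodes $0^jw$, $w\in\{0,1\}^h$. By averaging, all other labels can be fixed so that the tuples of subtrees that complete them to a member of $\cB$ have density at least $2^{-2^h}$. This set of tuples lies in the product of its $2^h$ projections. Hence some projection $\cA'$ has density at least $1/2$. Let $\iota(x')$ be any member of $\cB$ that has $x'$ in the corresponding position.
\end{proof}

We prove \eqref{loadb} by induction on $n$. Note that $\Psi\geq1$. Any two distinct trees form a separable set, since a rule can head for a node at which they differ. So a scheme with $n=0$ requires $|\cA|=1$, and hence $k=0$.

Now let $n\geq1$ and suppose, for contradiction, that
\begin{align}
k>\log_q\Psi+\Gamma(n,c).\label{contra}
\end{align}
The plan is to give each possible first string of the decoder its own slot, and to find in that slot a smaller problem on which the first round is useless.

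\subsubsection{Weights of the first strings}
Fix $x_0\in\cA$, and let $\Sigma$ be the set of first strings $s_1$ that occur with $x_0$. Then $1\leq|\Sigma|\leq\Psi$. For $s\in\Sigma$, let $\psi_s(x)$ be the number of transcripts that have first string $s$ and occur with $x$. Put
\begin{align*}
\Psi_s&:=\max\Big\{1,\ 4\sum_{x\in\cA}\mu(x)\psi_s(x)\Big\},\\
\cA_s&:=\{x\in\cA:\ \psi_s(x)\leq\Psi_s\}.
\end{align*}
Since $\sum_s\psi_s(x)\leq\Psi$, we have $\sum_s\Psi_s\leq5\Psi$. By Markov's inequality, $\mu(\cA_s)\geq1/2-1/4=1/4$.

\subsubsection{Allocating slots}
Let $j_s:=\lceil\log_q(5\Psi/\Psi_s)\rceil+1$. As $q\geq16$,
\begin{align}
1\leq j_s\leq\log_q(\Psi/\Psi_s)+3,\qquad\sum_sq^{-j_s}\leq\frac1q.\label{js}
\end{align}
In particular, $j_s<k$ by \eqref{contra}. Reserve the slot of depth $1$ that contains $x_0$. Then take the strings $s\in\Sigma$ in order of nondecreasing $j_s$. When $s$ is reached, the slots already taken have total density at most $2/q\leq1/8$, and their union is a union of slots of depth $j_s$. The part of $\cA_s$ outside them has density at least $1/8$. So we can take a slot $[u_s]$ of depth $j_s$, disjoint from the earlier ones, within which $\cA_s$ has density at least $1/8$.

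\subsubsection{Fixing the replies}
The sum of $2^{-2|t|-1}$ over all binary strings $t$ equals $1$. Hence there is a string $t_s$, of length $r_s\leq c$, that is the reply to $s$ for at least a fraction $2^{-2r_s-1}$ of $\cA_s\cap[u_s]$. Let $\cB_s$ be the set of these trees. Its density within $[u_s]$ is at least $2^{-2r_s-4}$. Put
\begin{align*}
h_s:=\lceil\log(2r_s+4)\rceil\leq\log(1+r_s)+3.
\end{align*}
By \eqref{js},
\begin{align}
j_s+h_s\leq\log_q(\Psi/\Psi_s)+\Gamma(1,r_s),\label{spent}
\end{align}
which is less than $k$ by \eqref{contra} and $\Psi_s\geq1$. Lemma \ref{lem:proj} now gives a string $w_s$, a set $\cA'_s\subseteq\cX_{k-j_s-h_s}$ of density at least $1/2$, and a map $\iota_s:\cA'_s\to\cB_s$.

\subsubsection{Removing the first round}
We claim that some $s\in\Sigma$ has the following property: for every separable $\cL'\subseteq\cA'_s$, there is a separable $\cL$ with $\iota_s(\cL')\subseteq\cL\subseteq\cA$ on which the decoder's first string is $s$.

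If not, choose a counterexample $\cL'_s$ for every $s\in\Sigma$, and let
\begin{align*}
\cL:=\{x_0\}\cup\bigcup_{s\in\Sigma}\iota_s(\cL'_s).
\end{align*}
Consider the rule that moves in direction $0$ until the labels read form one of the words $u_s$, then moves along $w_s$, and then follows a rule that separates $\cL'_s$. Trees in different chosen slots get different paths, because the indices of these slots, including the reserved one, form a prefix-free set. Trees in the same set $\iota_s(\cL'_s)$ get paths with different endings. Thus $\cL$ is separable. Its first string $s$ belongs to $\Sigma$, since $x_0\in\cL$. This contradicts the choice of $\cL'_s$, and the claim follows.

For such an $s$, define a scheme for $(k-j_s-h_s,\cA'_s)$ as follows. On input $(x',\cL')$, the encoder acts as if it held $\iota_s(x')$, and the decoder as if it held the set $\cL$ given by the claim. The first round is always $(s,t_s)$ and is omitted. The decoder recovers $\iota_s(x')$, and hence $x'$. This scheme has $n-1$ rounds and cost at most $c-r_s$. Its load is at most $\Psi_s$, because $\iota_s(x')\in\cA_s$. By induction,
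\begin{align*}
k-j_s-h_s\leq\log_q\Psi_s+\Gamma(n-1,c-r_s).
\end{align*}
Adding \eqref{spent} and using \eqref{super} contradicts \eqref{contra}.

\section{Proof of Lemma \ref{lem:pad} (padding)}\label{app:pad}
Let $N:=2^\ell$, so that $M2^{-N}\leq1/8$. Follow the given rule for $k'$ steps. Each step reads a new label, so the words read from $R_1,\dots,R_M$ are independent and uniform on $\cZ^{k'}$. The probability that some word is read from $N$ or more samples is at most
\begin{align*}
M\binom{M}{N}M^{-N}\leq\frac{M}{N!}\leq M2^{1-N}\leq\frac14.
\end{align*}

Condition on the first $k'$ levels of all samples, and suppose this event does not occur. Each word then has a group of at most $N$ trees, of which at most one comes from $\cL$. The whole group has reached the same node $v$. The deeper labels of the samples are still independent and uniform.

For $w\in\{0,1\}^\ell$, consider the labels at the $\ell$ nodes $vw0,vw00,\dots,vw0^\ell$. They fail to distinguish the members of the group with probability at most $\binom N2q^{-\ell}\leq1/2$. These events are independent for the $N$ choices of $w$. So, except with probability $M2^{-N}\leq1/8$, every group has a successful $w$. Continuing along $w0^\ell$ in each group gives a rule under which all the samples and all members of $\cL$ have distinct paths. The total failure probability is at most $3/8$.

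\section{Proof of Theorem \ref{thm:lower} (lower bounds)}\label{app:lower}
\subsubsection{Any number of messages}
Let $c:=C_m$, $G:=\Gamma(m,2ka)$, $k':=k-2\ell$ and $M:=q^{k'}$. We may assume $c\leq2ka$ and $k'\geq1$, since otherwise \eqref{lowm} is immediate. Take an $m$-round scheme for $(k,\cX_k)$ of cost $c$. Its number of transcripts is at most
\begin{align*}
2^c\binom{c+2m}{2m}\leq2^c\Big[e\Big(1+\frac{c}{2m}\Big)\Big]^{2m}\leq2^{c'},
\end{align*}
where $c':=c+2G$. Call a transcript {\em thick} if the trees with which it occurs have density at least
\begin{align*}
\eta:=2(c'+2)/M,
\end{align*}
and {\em thin} otherwise.

Let $\cL\subseteq\cX_k$ be as in Lemma \ref{lem:pad}, and split the $M$ samples into two halves. For a given thick transcript, a given half contains no tree with which it occurs with probability at most $e^{-\eta M/2}=e^{-c'-2}$. The probability that this happens for some thick transcript and some half is at most $2^{c'+1}e^{-c'-2}<1/2$. By Lemma \ref{lem:pad}, there is therefore a separable $\cL^+\supseteq\cL$ such that every thick transcript occurs with two distinct members of $\cL^+$. By Remark \ref{rem:couple}, only thin transcripts are produced when the decoder holds $\cL^+$.

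Let $\phi(x)$ be the number of thin transcripts that occur with $x$. Its average over $\cX_k$ is at most $2^{c'}\eta$. For $x'\in\cX_{k'}$, let $\iota(x')$ minimize $\phi$ among the trees in $\cX_k$ whose first $k'$ levels are $x'$. By Markov's inequality, the set $\cA'$ of all $x'$ with
\begin{align*}
\phi(\iota(x'))\leq\Psi:=2^{c'+1}\eta=(4c'+8)\,2^{c'}/M
\end{align*}
has density at least $1/2$.

On input $(x',\cL')$, run the original scheme on $\iota(x')$ and $\iota(\cL')^+$. This is an $m$-round scheme for $(k',\cA')$ of cost at most $c$ and load at most $\Psi$. Lemma \ref{lem:load} gives $k'a\leq\log\Psi+aG$, that is,
\begin{align*}
c\geq2k'a-(a+2)G-\log(4c'+8).
\end{align*}
Since $4c'+8\leq8(ka+1)(G+1)$ and $G\geq1$, the last logarithm is at most $3+\ell+G$. As $a\geq4$, \eqref{lowm} follows.

\subsubsection{Three messages}
Let $c:=C_3$, $k_1:=k-\ell-2$, $k':=k_1-2\ell$ and $M:=q^{k'}$. We may assume $c\leq3ka$ and $k'\geq1$. Then $c+3\leq2^{\ell+2}$ and $M\geq16$.

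A final message from the decoder is useless. So we may assume that the encoder, the decoder and the encoder send one string each, possibly empty. The first string takes fewer than $2^{c+1}$ values, and is therefore constant on a set of density at least $2^{-c-1}$. Apply Lemma \ref{lem:proj} to this set with $j=0$ and $h=\ell+2$. The map $\iota$ sends separable sets to separable sets, because a rule can first move along $w$. We obtain a one-round scheme of cost at most $c$ for $(k_1,\cA)$, where $\cA$ has density at least $1/2$.

In this scheme, the replies to a first string $s$ take at most $V_s:=2^{c-|s|+1}$ values. Call $s$ {\em long} if
\begin{align*}
V_s\leq\frac{M^2}{64(c+3)}.
\end{align*}
Fewer than $\Psi:=256(c+3)2^c/M^2$ first strings are not long.

Let $\cL\subseteq\cA$ be as in Lemma \ref{lem:pad}. By Chebyshev's inequality, at least $M':=M/4$ samples lie in $\cA$, except with probability $4/M\leq1/4$. Given which samples these are, they are independent and uniform on $\cA$. By Maclaurin's inequality, the probability that $M'$ i.i.d.\ variables with at most $V_s$ values are all distinct is largest for the uniform distribution. It is therefore at most
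\begin{align*}
\exp\Big(-\frac{M'(M'-1)}{2V_s}\Big)\leq\exp\Big(-\frac{M^2}{64V_s}\Big).
\end{align*}
Summed over all long $s$, this is at most $2^{c+1}e^{-c-3}<1/4$. Since $3/8+1/4+1/4<1$, we can add samples lying in $\cA$ to $\cL$ and obtain a separable $\cL^+\subseteq\cA$ in which, for every long $s$, two distinct members give the same reply to $s$. The first string for $\cL^+$ is therefore not long.

Let $\cA'\subseteq\cX_{k'}$ consist of the first $k'$ levels of the members of $\cA$. It has density at least $1/2$. Extend each $x'\in\cA'$ to some $\iota(x')\in\cA$, and on input $(x',\cL')$ run the scheme on $\iota(x')$ and $\iota(\cL')^+$. Given $x'$, the first string determines the transcript, so the load is at most $\Psi$. Lemma \ref{lem:load} with $n=1$ gives
\begin{align*}
3k'a&\leq c+8+\log(c+3)+a\big[\log(1+c)+6\big]\\
&\leq c+(\ell+10)+a(\ell+8).
\end{align*}
Substituting $k'=k-3\ell-2$ and using $\ell+10\leq a(\ell+3)$ yields \eqref{low3}.

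\section{Proof of Lemma \ref{lem:hash}}\label{app:hash}
We first give a sampling lemma, which is also used in Appendix \ref{app:upper}. A {\em test} is any property that a random object passes or fails.

\begin{lem}\label{lem:seed}
Consider at most $F$ families of tests. Suppose family $i$ has at most $2^{K_i}$ tests, each of which is failed with probability at most $2^{-\kappa_i}$, where $\kappa_i\geq2F$. Let $D$ be an integer with $D>2F(K_i+F)/\kappa_i$ for all $i$. Then there are $D$ objects such that, for any choice of one test from each family, some object passes all the chosen tests.
\end{lem}
\begin{proof}
Draw $D$ objects independently. A test of family $i$ is failed by at least $D/F$ of them with probability at most
\begin{align*}
2^D2^{-\kappa_iD/F}\leq2^{-\kappa_iD/(2F)}<2^{-K_i-F}.
\end{align*}
Since $F2^{-F}<1$, there is a draw in which every test is failed by fewer than $D/F$ objects. Any $F$ tests then leave at least one object that fails none.
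\end{proof}

To prove Lemma \ref{lem:hash}, take $F=1$ and $\kappa_1=2$, with one test for each of the at most $2^{N2^A}$ sets the decoder may hold. If the failure probability is at most $1/4$, the decoder can name a successful object with $A+\log N+O(1)$ bits.

For two messages, the object is a uniformly random function with $(2A+1)$-bit values. It is injective on the decoder's set with probability at least $3/4$. The encoder returns the value of its string.

For four messages, the object consists of independent uniformly random functions $g,g_1,\dots,g_{A+3}$, where $g$ has $2^A$ values and the others have $(A+3)^2$ values. The function $g$ splits the decoder's set into $2^A$ bins. Some bin has more than $A+3$ members with probability at most $2^A/(A+4)!\leq1/8$. Otherwise, each $g_i$ is injective on a given bin with probability at least $1/2$. So every bin has an injective $g_i$, except with probability $2^A2^{-A-3}=1/8$. The decoder names the object, the encoder returns the value of $g$, the decoder names a suitable $i$, and the encoder returns the value of $g_i$.

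\section{Proof of Theorem \ref{thm:upper} (upper bounds)}\label{app:upper}
\begin{lem}\label{lem:bins}
Throw at most $\lambda V$ balls independently and uniformly into $V$ bins, where $\lambda>0$. Let $H\geq\max\{32\lambda,\log V\}$, and call a bin {\em overfull} if it has at least $H$ balls. For $J\geq1$, the probability that at least $J$ balls lie in overfull bins is at most $2^{-J}$.
\end{lem}
\begin{proof}
If exactly $i$ balls do so, they lie in at most $v:=\lfloor i/H\rfloor$ bins. This has probability at most
\begin{align*}
V^v\Big(\frac{e\lambda V}{i}\Big)^i\Big(\frac vV\Big)^i\leq\Big(\frac{2e\lambda}{H}\Big)^i\leq4^{-i}.
\end{align*}
Sum over $i\geq J$.
\end{proof}

Fix a protocol of cost $T:=C_\infty$, with tables and sets $\cK_b,\cL_b$ as in Lemma \ref{lem:paths}. In this appendix, $\tO(\cdot)$ hides factors polynomial in $T$. Thus a table at depth $b$ has $\tO(2^b)$ bits. Put $F:=(T+2)^2$. All random functions below are uniform and independent.

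In both protocols, each $y$ defines one test in each of at most $F$ families, and every family has $\kappa_i\geq2F$ and $K_i/\kappa_i=\tO(2^T)$. By Lemma \ref{lem:seed}, the decoder can then specify functions that pass all of its tests with a {\em seed} of $T+O(\log T)$ bits.

\subsubsection{Short names}
For $0\leq b\leq T$, let $\nu_b$ be a random function from tables at depth $b$ to strings of $3T+2F$ bits. The {\em name} of $x$ is
\begin{align*}
\nu(x):=\big(\nu_b(x^{[b]})\big)_{0\leq b\leq T}.
\end{align*}
It has $\tO(1)$ bits. The first test, used in both protocols, is that each $\nu_b$ is injective on $\{x^{[b]}:x\in\cL_b\}$. It is failed with probability at most $(T+1)4^T2^{-3T-2F}\leq2^{-2F}$. Since $|\cL_b|\leq2^{T-b}$, the test is described by $\tO(2^T)$ bits.

If the test is passed, all members of $\cL$ have distinct names. Indeed, let $x\in\cK_b$ and $x'\in\cK_{b'}$ be distinct, with $b\leq b'$. Both lie in $\cL_b$, and their tables at depth $b$ differ by Lemma \ref{lem:paths}.

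\subsubsection{Six messages}
Let $d:=\lceil T/2\rceil$, and let $g$ be a random function from tables at depth $d$ to $2^d$ bins. Apply Lemma \ref{lem:bins} to the distinct tables of members of $\cL$, with $\lambda=2^d$, $H=32\lambda$ and $J=2F2^d$. The second test is that fewer than $J$ tables lie in overfull bins. It is described by $\tO(2^{T+d})$ bits and failed with probability at most $2^{-J}$.

The decoder sends the seed and the encoder returns $g(x^{[d]})$. The indicated bin contains fewer than $\max\{H,J\}=\tO(2^d)$ tables. Members outside $\cL_d$ have distinct tables, and $|\cL_d|\leq2^d$. So $\tO(2^d)$ candidates remain, and they have distinct names. By Lemma \ref{lem:hash}, four further messages and $2d+O(\log T)$ bits identify $x$. The total is $T+3d+O(\log T)$, which proves \eqref{up6}.

\subsubsection{Two messages}
Now let $d:=\lceil2T/3\rceil$, so that $4^{T-d}\leq2^d$. For $1\leq i\leq d$, let $g_i$ be a random function from tables at depth $i$ to two-bit strings, and put
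\begin{align*}
g(x):=\big(g_i(x^{[i]})\big)_{1\leq i\leq d}.
\end{align*}
Two distinct members of $\cL$ {\em collide} if they have the same value of $g$. Besides the test for names, we use two kinds of tests, which together ensure that there are $\tO(2^d)$ colliding pairs.

{\em Repeats.} Order $\cL$ by decreasing index $b$ of the classes $\cK_b$. A member is a {\em repeat} if it collides with an earlier one. Let $x\in\cK_b$ with $b\leq d$. It has at most $2^{T-b}$ predecessors. By Lemma \ref{lem:paths}, the last $2(d-b)$ bits of $g(x)$ are uniform given the values of $g$ on all of them. So $x$ is a repeat with conditional probability at most $p_x:=2^{T-b}4^{b-d}$. Over all such $x$,
\begin{align*}
\sum_xp_x\leq(d+1)4^{T-d}\leq\Lambda:=F2^d.
\end{align*}
The number $Z$ of these repeats satisfies $\mathbb{E}\,2^Z\leq\prod_x(1+p_x)\leq e^\Lambda$. The test $Z<4\Lambda$ is therefore failed with probability at most $2^{-2\Lambda}$. It is described by the classes and the depth-$d$ tables of the members, i.e., by $\tO(2^{T+d})$ bits. The classes with $b>d$ have at most $2^{T-d}$ members in all, and at least half of the members involved in collisions are repeats. Hence, if the test is passed, the set $\mathcal I$ of members involved in collisions has size $\tO(2^d)$.

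{\em Overfull bins.} For $b\geq0$ and $1\leq j\leq d-b$, place each $x\in\cK_b$ in the bin $(g_i(x^{[i]}))_{b<i\leq b+j}$, called its bin at step $j$. By Lemma \ref{lem:paths}, these are independent uniform choices among $4^j$ bins. Apply Lemma \ref{lem:bins} with
\begin{align*}
H_{b,j}:=32\cdot2^{T-b-2j}+2T,\qquad J_j:=2F2^j.
\end{align*}
The test for $(b,j)$ is that fewer than $J_j$ members of $\cK_b$ lie in overfull bins. It is described by $\tO(2^{T-b}2^{b+j})=\tO(2^{T+j})$ bits and failed with probability at most $2^{-J_j}$.

{\em Counting collisions.} There are at most $F$ families of tests in total. Suppose all the tests are passed. For $x\in\cK_b$, let $n(x)$ be the number of members of $\cK_b$, including $x$, with the same value of $g$. By the Cauchy--Schwarz inequality over the $T+1$ classes, the number of colliding pairs is at most
\begin{align}
(T+1)\sum_{x\in\mathcal I}n(x).\label{pairs}
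\end{align}
Each class with $b\geq d$ contributes at most $4^{T-d}\leq2^d$ to the sum.

For $x\in\cK_b$ with $b<d$, let $j(x)$ be the largest $j\leq d-b$ for which its bin at step $j$ has fewer than $H_{b,j}$ members. Here the bin at step $0$ is all of $\cK_b$, so $j=0$ always qualifies. Then $n(x)<H_{b,j(x)}$. The term $2T$ in $H_{b,j}$ contributes at most $2T|\mathcal I|=\tO(2^d)$ to the sum. The remaining contribution is bounded separately for each $b$ and each value $j$ of $j(x)$.
\begin{itemize}
\item If $j=d-b$, it is at most $2^{T-b}\cdot32\cdot2^{T-b-2j}=32\cdot4^{T-d}$.
\item If $j<d-b$, the members concerned lie in overfull bins at step $j+1$. There are fewer than $J_{j+1}$ of them, and each has $n(x)<J_{j+1}$. They contribute
\begin{align*}
\tO\big(2^j\min\{2^{T-2j},2^j\}\big)=\tO(2^{2T/3}).
\end{align*}
\end{itemize}
So \eqref{pairs} is at most an integer $P=\tO(2^d)$ that depends only on $T$.

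{\em Resolving collisions.} A random function from names to $4P$ values separates all colliding pairs with probability at least $3/4$. A set of at most $P$ pairs of names is described by $\tO(2^d)$ bits. By a second application of Lemma \ref{lem:seed}, with one family, the decoder can specify a separating function $g'$ with $d+O(\log T)$ bits.

The decoder sends the seed and the index of $g'$ in one message. The encoder returns $g(x)$ and $g'(\nu(x))$, which take $2d$ and $d+O(\log T)$ bits. These two values identify $x$ within $\cL$. The total is $T+4d+O(\log T)$, which proves \eqref{up2}.

\end{document}
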